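\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ind}{\mathrm{Ind}_W}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\area}{area}
\title{A Direct Proof of the Morse Index Bound for Min-Max Willmore Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the bubbles realising the width of a $d$-parameter Willmore min-max on the sphere have total Morse index at most $d$. A single hole-filling inequality yields their existence and the energy identity, so that neither the Onofri energy nor the theory of viscous critical points is needed.
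\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this paper is a short proof of Michelat's Morse index estimate for min-max Willmore spheres \cite{M}. The proof in \cite{M} uses the viscous energy of Rivi\`ere \cite{R21}, which contains the non-local Onofri functional. It rests on three results: compactness and energy quantization for critical points of that energy \cite{R21}, an index bound for these critical points \cite{M2}, and an estimate for the second derivative of the Onofri functional obtained from the Ahlfors--Bers theorem. Our proof of the energy identity and of the index bound uses none of them.

Let $\Phi:S^2\to\R^n$ be an immersion, with induced metric $g$, second fundamental form $A$ and mean curvature $H=\frac12\mathrm{tr}_gA$. Its Willmore energy is
\[
W(\Phi)=\int_{S^2}|H|^2\,d\mathrm{vol}_g .
\]
True branched Willmore spheres and their index are defined in Section \ref{sec3}, and admissible families in Section \ref{sec41}.

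\begin{theorem}\label{main}
Let $n\geq3$, and let $\mathscr A$ be a non-trivial $d$-dimensional admissible family of $W^{3,2}$ immersions of $S^2$ into $\R^n$, of width $\beta_0$. There are true branched Willmore spheres $\Phi_1,\dots,\Phi_p$ (compact) and $\xi_1,\dots,\xi_q$ (with ends), all blow-up limits of one sequence of immersions whose energy tends to $\beta_0$, with the following properties. If $\Psi_j$ is a compact inversion of $\xi_j$ and $\theta_j$ is its multiplicity at the centre of inversion, then
\begin{equation}\label{identity}
\beta_0=\sum_{i=1}^pW(\Phi_i)+\sum_{j=1}^q\big(W(\Psi_j)-4\pi\theta_j\big)
\end{equation}
and
\begin{equation}\label{bound}
\sum_{i=1}^p\Ind(\Phi_i)+\sum_{j=1}^q\Ind(\xi_j)\leq d.
\end{equation}
If $n=3$ or $n=4$, then $\beta_0\in4\pi\N$.
\end{theorem}

The last sentence does not involve the index. It is a theorem of Michelat and Rivi\`ere \cite[Theorem D]{MR}, which we quote, as \cite{M} does. The rest of Theorem \ref{main} is proved below without it.

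The paths of immersions that evert the round sphere in $\R^3$ form a one-dimensional family of width at least $16\pi$ (see \cite{R21}). This family is therefore non-trivial, and we obtain the following.

\begin{cor}
The cost of the sphere eversion is realised by finitely many bubbles, of which at most one is unstable. If there is an unstable one, its index is $1$.
\end{cor}

\begin{rem}[Scope]
Theorem \ref{main} is \cite[Theorem 1.1]{M}, with the residues and the index of a non-compact bubble measured before inversion. The final inequality of the proof in \cite{M} is also stated for the blow-up limits. In terms of $\Psi_j$, we account for all variations that take a common value at the preimages of the centre (Lemma \ref{inv}).

The wording of \cite[Theorem 1.1]{M} differs in two respects. It takes $\theta_j$ to be the highest multiplicity of $\Psi_j$, which is arranged by adding round spheres (of index $0$) to the $\Phi_i$. It also allows variations of $\Psi_j$ that separate the preimages of the centre. This makes no difference for a bubble with one end, or for a minimal bubble, which contributes nothing to \eqref{identity} and can be deleted. For $n=3,4$ that wording holds in all cases, simply because $\beta_0$ is the energy of a union of round spheres.

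For $n\geq5$ and a non-minimal bubble with several ends, \emph{we do not prove} that $\Psi_j$ is critical for the separating variations, and we do not count them in the index. We do not see that the argument of \cite{M} reaches them either: it reduces to compact bubbles by an inversion, under which the viscous energy is not invariant.
\end{rem}

We penalise the energy by $\sigma\int(1+|A|^4)$ and use only almost critical points. No Palais--Smale condition, Fredholm property or smoothness theorem is then needed for $\sigma>0$. The analysis reduces to Theorem \ref{hole}: on a disc or an annulus where the tangent plane varies little, a fixed fraction of the energy lies near the boundary. The proof uses one explicit variation. An annulus disconnects the sphere, so this variation can be continued by different rigid motions on its two sides. Iterating the estimate in discs gives compactness, and iterating it in annuli shows that necks carry no energy. Negative variations of the bubbles are continued across the necks by translations.

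Several ideas are borrowed. The penalisation scheme follows \cite{R21} and uses Struwe's monotonicity trick \cite{St}. A penalty like ours is considered in \cite[Section I.2]{R21} and set aside because of the difficulty of the energy quantization; such functionals are studied in \cite{KLL}. Almost critical points with index information are due to Fang and Ghoussoub \cite{FG}, and were combined with the monotonicity trick in \cite{BCJS}. Proposition \ref{minmax} is a version of these results. Hole filling is Widman's device, used for Willmore minimisers by Simon \cite{Si}. The energy identity for Willmore immersions is due to Bernard and Rivi\`ere \cite{BR}, and the role of the rotation residue in necks was found by Laurain and Rivi\`ere \cite{LR}. The transplanting of negative variations follows \cite{M}, with vector-valued variations as in \cite{MR2}.

\section{The penalised energy and the main estimate}

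\subsection{Derivatives of the energies}

Let $X$ be the open set of immersions in $W^{3,2}(S^2,\R^n)$. For $\Phi\in X$, let $P$ be the orthogonal projection of $\R^n$ onto the tangent plane, and let $P^\perp=I-P$. We write $\nabla^2w$ for the Hessian of a map $w:S^2\to\R^n$ with respect to $g$, taken componentwise. Thus $\nabla^2\Phi=A$ and $|dP|\leq C|A|$. Norms and integrals refer to $g$, and $\partial$ denotes derivatives in coordinates. For $0\leq\sigma\leq1$, set
\[
E=\int|A|^2=4W-8\pi,\qquad G=\int(1+|A|^4)\geq 2E\geq16\pi,\qquad E_\sigma=E+\sigma G.
\]
Then $E_\sigma$ is the mass of the measure $d\mu=(|A|^2+\sigma|A|^4+\sigma)\,d\mathrm{vol}_g$. We use two seminorms,
\[
\|w\|_\Phi=\|dw\|_{L^\infty}+\|\nabla^2w\|_{L^4},\qquad [w]^2=\int\big(|\nabla^2w|^2+|A|^2|dw|^2\big).
\]

If $|dw|\leq\frac12$, the second fundamental form of $\Phi+w$ is the projection of $A+\nabla^2w$ onto the normal space of $\Phi+w$. Hence the densities of $W$ and $E$ at $\Phi+w$ are quadratic forms in $A+\nabla^2w$, and that of $G$ is the sum of forms of degrees $0$ and $4$. In an orthonormal frame, their coefficients are smooth functions of $d\Phi+dw$. Differentiating gives
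\begin{gather}
DE_\sigma(\Phi)w=\int(2+4\sigma|A|^2)\langle A,\nabla^2w\rangle+\int O(|dw|)\,d\mu,\label{first}\\
|DG(\Phi)w|+|D^2G(\Phi)(w,w)|\leq C\big(1+\|dw\|_{L^\infty}^2\big)\Big(G(\Phi)+\int|\nabla^2w|^4\Big),\label{DG}\\
|DW(\Phi)w|\leq CE(\Phi)^{1/2}[w],\qquad|D^2W(\Phi)(v,w)|\leq C[v][w].\label{DW}
\end{gather}
The densities of all these derivatives involve a variation only through its differential and its Hessian. By H\"older's inequality we also have, with operator norms taken for $\|\cdot\|_\Phi$,
\begin{equation}\label{taylor}
\|D^2E_\sigma(\Phi+u)\|+\|D^3E_\sigma(\Phi+u)\|\leq C(L)\qquad\text{if }G(\Phi)\leq L\text{ and }\|u\|_\Phi\leq\tfrac12 .
\end{equation}

\subsection{The conformal factor}

For the rest of this section, $\Phi$ is a smooth conformal immersion of $S^2$ with $E(\Phi)\leq\Lambda$. We write $g=e^{2\lambda}|dz|^2$, where $z$ is any stereographic coordinate. Constants depend only on $n$ and $\Lambda$ unless stated otherwise. We recall a classical estimate of M\"uller--\v Sver\'ak and H\'elein.

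\begin{theorem}[\cite{MS}; see {\cite[Sections 2.1 and 4]{KL}}]\label{harnack}
If $B$ is a disc and $\int_{2B}|A|^2\leq1$, then $\osc_B\lambda\leq C$.
\end{theorem}

Suppose that $|\lambda|\leq C_0$ on an open set $U$, and let $U'\Subset U$ and $p\in\{2,4\}$. We have $\partial_1^2\Phi+\partial_2^2\Phi=2e^{2\lambda}H$ and $\nabla^2v=\partial^2v+O(|\partial\lambda||\partial v|)$. The Calder\'on--Zygmund estimate therefore gives
\begin{equation}\label{CZ}
\begin{gathered}
\|\partial^2\Phi\|_{L^p(U')}+\|\partial\lambda\|_{L^p(U')}\leq C\big(1+\|A\|_{L^p(U)}\big),\\
\|\nabla^2v\|_{L^p(U')}\leq C\|v\|_{C^2}\big(1+\|A\|_{L^p(U)}\big),
\end{gathered}
\end{equation}
where $C$ depends on $C_0$, $U$ and $U'$.

\subsection{The main estimate}

We now assume in addition that $0<\sigma\leq 1$ and
\begin{equation}\label{crit}
\sigma G(\Phi)\leq1,\qquad|DE_\sigma(\Phi)w|\leq\sigma^3\|w\|_\Phi\quad\text{for all smooth }w.
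\end{equation}
These conditions are invariant under reparametrisation.

Let $\Omega$ be a disc $\{|z|<R\}$ or an annulus $\{r<|z|<R\}$ with $0<4r<R$. Its \emph{collars} are $\Gamma_2=\{R/2<|z|<R\}$ and, for an annulus, $\Gamma_1=\{r<|z|<2r\}$. Let $\Gamma$ be their union and $\Omega'=\Omega\setminus\Gamma$.

\begin{theorem}\label{hole}
Suppose that $\osc_{\Gamma_i}\lambda\leq C_0$ and $\int_{\Gamma_i}|A|^2\leq C_0$ for each collar. There are $\delta>0$ and $\gamma\in(0,1)$, depending only on $n$ and $C_0$, such that $\osc_\Omega P\leq\delta$ implies
\[
\mu(\Omega')\leq\gamma\,\mu(\Omega)+\sigma^2,\qquad\area(\Omega')\leq\gamma\,\area(\Omega).
\]
\end{theorem}

\begin{proof}
It suffices to prove that $\area(\Omega)\leq C\area(\Gamma)$ and $\mu(\Omega)\leq C\mu(\Gamma)+C\sigma^2$.

\textbf{Step 1: Area.} Let $x_1,x_2$ be orthonormal coordinates on one of the tangent planes over $\Omega$. For small $\delta$, the density of $\Phi^*(dx_1\wedge dx_2)$ has constant sign and modulus at least $\frac12$ on $\Omega$. By Stokes' theorem, $\area(\Omega)$ is at most twice the sum of the squared lengths of the boundary curves. By the bound on $\lambda$, this sum is at most $C\area(\Gamma)$.

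\textbf{Step 2: Estimates on a collar.} Let $P_i$ be a value of $P$ on $\overline{\Gamma_i}$ nearest to the mean of $P$ over $\Gamma_i$. Let $h_i=P_i^\perp\Phi-c_i$, where the constant $c_i$ makes the mean of $h_i$ over $\Gamma_i$ vanish. Let $\chi_i$ be a standard radial cut-off on $\Gamma_i$, equal to $1$ near $\Omega'$ and to $0$ near $\partial\Omega$. We claim that
\begin{equation}\label{collar}
\|d(\chi_ih_i)\|_{L^\infty(\Gamma_i)}\leq C\delta,\qquad\int_{\Gamma_i}|\nabla^2(\chi_ih_i)|^p\leq C\int_{\Gamma_i}|A|^p\quad(p=2,4).
\end{equation}
These inequalities are scale invariant, so we may assume that $\Gamma_i=\{1<|z|<2\}$ and $|\lambda|\leq C_0$ there. We have $dh_i=(P-P_i)d\Phi$, which gives the first one. The Sobolev--Poincar\'e inequalities on $\Gamma_i$ give
\[
\|h_i\|_{L^\infty}+\|dh_i\|_{L^4}\leq C\|P-P_i\|_{L^4}\leq C\|A\|_{L^2}.
\]
Since $\nabla^2h_i=P_i^\perp A$, the product rule and \eqref{CZ} yield
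\[
\|\nabla^2(\chi_ih_i)\|_{L^p}\leq\|A\|_{L^p}+C\|A\|_{L^2}\big(1+\|A\|_{L^p}\big)\leq C\|A\|_{L^p}.
\]

\textbf{Step 3: The variation.} For a disc, put $P_1=P_2$. Define the matrices
\[
Q=P_2^\perp P_1^\perp,\qquad S=QP_2-(QP_2)^T.
\]
Then $S$ is skew-symmetric, $QP_1=0$ and $(Q-S)P_2=0$. Moreover $|S|\leq C\delta$, and $|Q-P^\perp|\leq C\delta$ on $\Omega$. The two identities show that $Q\Phi=Qc_1+Qh_1=S\Phi+(Q-S)(c_2+h_2)$. Hence the formula
\[
w=\begin{cases}
Qc_1+\chi_1Qh_1&\text{on }\{|z|<2r\}\text{ (annulus only)},\\
Q\Phi&\text{on }\Omega',\\
S\Phi+(Q-S)(c_2+\chi_2h_2)&\text{on }\{|z|>R/2\}\cup\{\infty\},
\end{cases}
\]
with $\chi_i=0$ outside $\Omega$, defines a smooth field on $S^2$. By \eqref{collar}, $|dw|\leq C\delta$ and $\|\nabla^2w\|_{L^4}\leq C\|A\|_{L^4}$. So $\|w\|_\Phi\leq C\sigma^{-1/4}$, and \eqref{crit} gives $|DE_\sigma(\Phi)w|\leq C\sigma^2$.

On each component of $S^2\setminus\Omega$, the field $w$ is an infinitesimal rigid motion, so the density of $DE_\sigma(\Phi)w$ vanishes there. On $\Omega'$ we have $\langle A,\nabla^2w\rangle=\langle A,QA\rangle\geq\frac12|A|^2$. The collars contribute at most $C\mu(\Gamma)$, by \eqref{collar} and H\"older's inequality. Thus \eqref{first} gives
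\[
\int_{\Omega'}\big(|A|^2+\sigma|A|^4\big)\leq C\delta\,\mu(\Omega)+C\mu(\Gamma)+C\sigma^2 .
\]
Add $\sigma\area(\Omega')+\mu(\Gamma)\leq C\mu(\Gamma)$, which holds by Step 1, and absorb the first term on the right.
\end{proof}

\subsection{Decay in discs and in necks}

An open subset of $S^2$ is \emph{$\eps$-thin} if every round disc contained in it has $\mu$-measure at most $\eps$. We set $\kappa^2=\eps+\sqrt\sigma$. The error $\sigma^2$ in Theorem \ref{hole} will be removed by combining
\begin{equation}\label{holder}
\int_U|A|^2\leq G^{1/2}\area(U)^{1/2}\leq\sigma^{-1/2}\area(U)^{1/2}
\end{equation}
with the inequality $\min(a+b,c)\leq a+\sqrt{bc}$.

\begin{lemma}\label{disc}
There are $\kappa_0\in(0,1)$ and $\alpha\in(0,\frac14]$ such that, if $\kappa\leq\kappa_0$ and $\mu(B_2(0))\leq\eps$, then
\[
\int_{B_s(x)}|A|^2\leq C\kappa^2s^{2\alpha}\quad\big(|x|<\tfrac12,\ s\leq\tfrac1{16}\big),\qquad\osc_{B_{1/2}(0)}P\leq C\kappa .
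\]
\end{lemma}

\begin{proof}
By Theorem \ref{harnack}, $\osc_{B_1(0)}\lambda\leq C$. This fixes $\delta$ and $\gamma$ for all discs in $B_1(0)$.

Suppose first that $\osc P\leq\delta$ on some disc $B_\rho(x)\subset B_1(0)$. Let $y\in B_{\rho/2}(x)$ and $s\leq\rho/2$. Iterating Theorem \ref{hole} gives $\mu(B_s(y))\leq C\eps(s/\rho)^{2\alpha}+C\sigma^2$ for some $\alpha\in(0,\frac14]$. Also $\area(B_s(y))\leq Cs^2/\sigma$, so \eqref{holder} gives $\int_{B_s(y)}|A|^2\leq Cs/\sigma$. Together, these yield
\begin{equation}\label{morrey}
\int_{B_s(y)}|A|^2\leq C\kappa^2(s/\rho)^{2\alpha},\qquad\osc_{B_{\rho/4}(x)}P\leq C\kappa,
\end{equation}
where the second bound follows from the first by Morrey's Dirichlet growth theorem.

Now let $\tau$ be the largest number in $(0,\frac14]$ such that $\osc P\leq\delta$ on $B_{\tau(1-|x|)}(x)$ for all $|x|<1$. It exists because $P$ is continuous. Each $y\in B_{2\tau(1-|x|)}(x)$ satisfies $1-|y|\geq\frac12(1-|x|)$, so by \eqref{morrey} we have $\osc P\leq C\kappa$ on $B_{\tau(1-|x|)/8}(y)$. Chaining a bounded number of these discs gives $\osc P\leq C'\kappa$ on $B_{2\tau(1-|x|)}(x)$. If $C'\kappa_0\leq\delta$, maximality forces $\tau=\frac14$. Hence \eqref{morrey} holds with $\rho=\frac18$ for all $|x|<\frac12$, and the lemma follows.
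\end{proof}

\begin{lemma}\label{neck}
There are $\kappa_1\in(0,\kappa_0]$ and $\nu>0$ such that, if $\kappa\leq\kappa_1$ and $N=\{r<|z|<R\}$ is $\eps$-thin, where $0\leq r<R<\infty$, then
\[
\int_{\{2^Jr<|z|<2^{-J}R\}}|A|^2\leq C\,2^{-\nu J}\qquad\text{for all }J\geq0.
\]
\end{lemma}

\begin{proof}
Let $N_j=\{2^j<|z|<2^{j+1}\}$. For $N_j\subset N$, let $d_j$ be the largest integer such that $N_i\subset N$ whenever $|i-j|\leq d_j$. If $d_j\geq1$, we cover $N_j$ by a bounded number of discs $B$ with $4B\subset N$. Theorem \ref{harnack} and Lemma \ref{disc} then give
\[
\osc_{N_j}\lambda\leq C,\qquad\mu(N_j)\leq C,\qquad\osc_{N_j}P\leq C\kappa .
\]
The first two bounds fix $\delta$ and $\gamma$. Choose $K$ with $(2K+1)\gamma^K\leq\frac12$, and then $\kappa_1$ with $(2K+1)C\kappa_1\leq\delta$.

If $d_j>K$, Theorem \ref{hole} applies to each annulus $\{2^{j-l}<|z|<2^{j+l+1}\}$ with $1\leq l\leq K$. Therefore
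\[
\mu(N_j)\leq\tfrac12\max_{|i-j|\leq K}\mu(N_i)+C\sigma^2,\qquad\area(N_j)\leq\tfrac12\max_{|i-j|\leq K}\area(N_i).
\]
By induction, for $d_j\geq 1$ we obtain $\mu(N_j)\leq C2^{-d_j/K}+C\sigma^2$ and $\area(N_j)\leq C\sigma^{-1}2^{-d_j/K}$. With \eqref{holder}, this gives $\int_{N_j}|A|^2\leq C2^{-d_j/(4K)}$. Each value of $d_j$ occurs at most twice, and we conclude by summing.
\end{proof}

\section{Admissible variations of branched immersions}\label{sec3}

\subsection{Branch points and ends}

A \emph{branched sphere} is a smooth conformal immersion $\xi:S^2\setminus Z\to\R^n$, with $Z$ finite and $\int|A|^2<\infty$, such that near each point of $Z$ either the area is finite (a \emph{branch point}) or the metric is complete (an \emph{end}). It is \emph{compact} if it has no end. Its local structure is well known.

\begin{theorem}[{\cite[Theorem 4.2.1]{MS}, \cite[Section 3]{KL}, \cite{N}}]\label{ends}
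In a coordinate $z=e^{-t+i\vartheta}$ centred at a point of $Z$, write $g=e^{2u}(dt^2+d\vartheta^2)$. Then $u=-mt+\omega$ at a branch point and $u=mt+\omega$ at an end, where $m\geq1$ is an integer, $\omega$ is bounded and $\partial\omega\in L^2$. At an end, $|\xi|$ is comparable to $e^u$.

If $\iota$ is an inversion whose centre $x_0$ lies outside the closure of the image of $\xi$, then $\Psi=\iota\circ\xi$ is a compact branched sphere. The preimages of $x_0$ under $\Psi$ are the ends of $\xi$, and $W(\Psi)=W(\xi)+4\pi\theta$, where $\theta$ is the multiplicity of $\Psi$ at $x_0$.
\end{theorem}

Such centres exist, since the closure of the image is a null set. Fix a smooth function $\chi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For large $T$, let $\chi_T$ equal $\chi(t/T)$ near $Z$ and $1$ elsewhere. Then
\begin{equation}\label{cut}
|d\chi_T|\leq CT^{-1}e^{-u},\qquad|\nabla^2\chi_T|\leq CT^{-1}e^{-2u}(1+|\partial\omega|),\qquad\int|d\chi_T|^2\leq CT^{-1}.
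\end{equation}

\subsection{The Morse index}

Let $\V(\xi)$ be the space of maps $w\in W^{2,2}_{\rm loc}(S^2\setminus Z,\R^n)$ with $dw\in L^\infty$ and $\nabla^2w\in L^2$. For such $w$, the function $s\mapsto W(\xi+sw)$ is smooth near $0$. This defines $DW(\xi)$ and $D^2W(\xi)$, and \eqref{DW} holds. Let $\V_0\subset\V(\xi)$ be the space of smooth maps $S^2\to\R^n$ that are constant near each point of $Z$.

\begin{defi}
A branched sphere $\xi$ is a \emph{true Willmore sphere} if $DW(\xi)=0$ on $\V_0$. Its index $\Ind(\xi)$ is the supremum of the dimensions of the subspaces of $\V(\xi)$ on which $D^2W(\xi)$ is negative definite.
\end{defi}

Compactly supported variations give the Willmore equation. A variation equal to a constant near one point of $Z$, and to $0$ near the others, gives the flux of the Noether current of translations around that point. This flux is the first residue, so our notion of true sphere is that of \cite{R21,MR}.

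\begin{lemma}\label{dense}
Every $w\in\V(\xi)$ is a limit, for the seminorm $[\,\cdot\,]$, of elements of $\V_0$ that equal $w(p)$ near each branch point $p$ and vanish near the ends.
\end{lemma}

\begin{proof}
Let $a=w(p)$ near a branch point $p$, and $a=0$ near an end. Integrating $|\partial w|\leq Ce^u$ shows that $w(p)$ exists and that $|w-a|\leq Ce^u$. Put $w_T=a+\chi_T(w-a)$. By \eqref{cut}, $dw_T$ is bounded uniformly in $T$, and
\[
[w-w_T]^2\leq C\int_{\{t>T\}}\big(|\nabla^2w|^2+|A|^2\big)+\frac C{T^2}\int_{\{T<t<2T\}}\big(1+|\partial\omega|^2\big)\,dt\,d\vartheta\longrightarrow0 .
\]
It remains to mollify $w_T$ on a compact subset of $S^2\setminus Z$.
\end{proof}

In \cite{M} the index is defined with normal fields $w$ such that $dw\in L^\infty$ and $\Delta^\perp w\in L^2$. The next lemma shows that our index is at least as large.

\begin{lemma}
If $\xi$ satisfies the Willmore equation, then every normal field $w\in W^{2,2}_{\rm loc}(S^2\setminus Z)$ with $dw\in L^\infty$ and $\Delta^\perp w\in L^2$ belongs to $\V(\xi)$.
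\end{lemma}

\begin{proof}
The tensor $\langle A_{ij},w\rangle=-\langle\partial_i\xi,\partial_jw\rangle$ is bounded, and hence so is $\varphi=\langle H,w\rangle$. The Willmore equation $\Delta^\perp H=-\langle H,\mathring A^{ij}\rangle\mathring A_{ij}$, where $\mathring A$ is the trace-free part of $A$, gives $|\langle\Delta^\perp H,w\rangle|\leq C|A|^2$. Thus
\[
\Delta\varphi=\langle\Delta^\perp H,w\rangle-\langle H,\Delta^\perp w\rangle+2\,\mathrm{div}\langle H,\nabla^\perp w\rangle\in L^1+\mathrm{div}\,L^2 .
\]
Testing with $\chi_T^2\varphi$ and letting $T\to\infty$ shows that $d\varphi\in L^2$. By the Codazzi equation,
\[
\Delta w=\Delta^\perp w-2\,d\xi(\nabla\varphi)+O(|A||dw|)\in L^2 .
\]
Finally, Bochner's formula gives
\[
\int\chi_T^2|\nabla^2w|^2\leq C\int\big(|\Delta w|^2+|A|^2|dw|^2+|d\chi_T|^2|dw|^2\big),
\]
and the right-hand side is bounded as $T\to\infty$.
\end{proof}

\begin{lemma}\label{inv}
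Let $\xi$ be a true Willmore sphere with ends, and let $\Psi=\iota\circ\xi$ be as in Theorem \ref{ends}. On the space of $v\in\V(\Psi)$ that take a common value at the ends of $\xi$, the form $DW(\Psi)$ vanishes and $D^2W(\Psi)$ has index at most $\Ind(\xi)$. In particular, if $\xi$ has one end, then $\Psi$ is true and $\Ind(\Psi)\leq\Ind(\xi)$.
\end{lemma}

\begin{proof}
After subtracting a constant and applying Lemma \ref{dense} to $\Psi$, we may assume that $v\in\V_0$ vanishes near the ends of $\xi$. Let $\xi_s=\iota^{-1}\circ(\Psi+sv)$. It equals $\xi$ near the ends. Near a branch point it is the image of $\xi$ under a M\"obius map close to the identity. So $\xi_s$ is a smooth curve in $\xi+\V(\xi)$, and $W(\xi_s)=W(\Psi+sv)-4\pi\theta$. By Lemma \ref{dense} and \eqref{DW}, $DW(\xi)$ vanishes on all of $\V(\xi)$. Differentiating at $s=0$ gives $DW(\Psi)v=0$ and $D^2W(\Psi)(v,v)=D^2W(\xi)(\dot\xi_0,\dot\xi_0)$, where $\dot\xi_0$ depends linearly on $v$.
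\end{proof}

\section{Proof of the main result}

\subsection{Admissible families and almost critical immersions}\label{sec41}

\begin{defi}
Let $\mathscr A$ be a non-empty set of continuous maps $f:M\to X$, where $M$ is a compact metric space of covering dimension at most $d$, which may depend on $f$. Its \emph{width} is $\beta_0=\inf_{f\in\mathscr A}\max W\circ f$. We call $\mathscr A$ a \emph{non-trivial $d$-dimensional admissible family} if, for some $\widehat\beta<\beta_0$, it is stable under homotopies that are stationary on $\{W\circ f\leq\widehat\beta\}$.
\end{defi}

We thus read the deformation axiom of \cite{M} as homotopy invariance, as in the examples given there. The definition covers maps from compact $d$-manifolds with prescribed boundary values of energy at most $\widehat\beta$, and homotopy classes of such maps. Families in the quotient of $X$ by the positive diffeomorphisms fixing three points lift to $X$, because that group is contractible.

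\begin{prop}\label{minmax}
There are $\sigma_k\to0$ and smooth conformal immersions $\Phi_k:S^2\to\R^n$ such that $W(\Phi_k)\to\beta_0$, $\sigma_kG(\Phi_k)\to0$, and:
\begin{enumerate}
\item[(i)] $|DE_{\sigma_k}(\Phi_k)w|\leq\sigma_k^3\|w\|_{\Phi_k}$ for all smooth $w$;
\item[(ii)] every $(d+1)$-dimensional space of smooth fields contains some $w\neq0$ with
\[
D^2E_{\sigma_k}(\Phi_k)(w,w)\geq-\sigma_k^3\|w\|_{\Phi_k}^2 .
\]
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Step 1: The monotonicity trick.} The function $c(\sigma)=\inf_{\mathscr A}\max E_\sigma\circ f$ is non-decreasing and tends to $4\beta_0-8\pi$ as $\sigma\to0$. Its derivative is integrable, so $\sigma c'(\sigma)\to0$ along some sequence of points of differentiability tending to $0$. Fix a small $\sigma$ in this sequence, and write $c=c(\sigma)$, $L=c'(\sigma)+4$ and $\eta=\sigma^3$.

For small $h>0$, choose $f\in\mathscr A$ with $\max E_{\sigma+h}\circ f<c+(L-2)h$. After a small homotopy, given by mollification and cut off near $\{W\circ f\leq\widehat\beta\}$, we may assume that $f(x)$ is smooth whenever $W(f(x))\geq(\widehat\beta+\beta_0)/2$. Let
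\[
O=\{E_\sigma\circ f>c-2h\},\qquad K=\{E_\sigma\circ f\geq c-h\}.
\]
On $O$ we have $G\circ f\leq L$, and therefore $c-2h-\sigma L\leq E\circ f\leq c+Lh$. So $W\circ f$ is as close to $\beta_0$ on $O$ as we wish, provided $\sigma$ and then $h$ are small. It suffices to show that, for small $h$, some $f(x)$ with $x\in K$ satisfies (i) and (ii). We then reparametrise it conformally.

\textbf{Step 2: The deformation.} Suppose that there is no such $x$. By continuity, each point of $K$ has a neighbourhood in $O$ on which one of the following holds:
\begin{enumerate}
\item[(a)] $DE_\sigma(f(x))w<-\eta\|w\|_{f(x)}$, for a fixed field $w$;
\item[(b)] $D^2E_\sigma(f(x))(w,w)<-\eta\|w\|^2_{f(x)}$ for all $w\in V\setminus\{0\}$, for a fixed space $V$ of dimension $d+1$.
\end{enumerate}
Since $\dim M\leq d$, there are continuous functions $\psi_1,\dots,\psi_N\geq0$, each supported in such a neighbourhood, with at most $d+1$ of them non-zero at any point, $\sum\psi_i\leq1$ on $M$ and $\sum\psi_i=1$ on $K$.

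For $0<t\leq\frac12$, we define inductively $f_0=f$ and $f_i=f_{i-1}+t\psi_iv_i$. Here $v_i$ is continuous on $\mathrm{supp}\,\psi_i$ and $\|v_i(x)\|_{f(x)}=1$, so that $\|f_i(x)-f(x)\|_{f(x)}\leq t$. In case (a), take $v_i=w/\|w\|_{f(x)}$.

In case (b), use an inner product on $V$ to regard $x\mapsto DE_\sigma(f_{i-1}(x))|_V$ as a continuous map into $V\simeq\R^{d+1}$. A continuous map from a compact metric space of dimension at most $d$ into $\R^{d+1}$ can be uniformly approximated by a nowhere vanishing map $\ell$ \cite[Chapter VI]{HW}. Take $v_i=-\ell/\|\ell\|_{f(x)}$. If the approximation is close enough, then $DE_\sigma(f_{i-1})v_i\leq h/2$.

By \eqref{taylor} we can fix $t$, depending only on $\eta$ and $L$, so that in both cases Taylor's formula gives
\[
E_\sigma(f_i)\leq E_\sigma(f_{i-1})+\tfrac h2\psi_i-\tfrac\eta4t^2\psi_i^2 .
\]
Sum over $i$. Outside $K$ we get $E_\sigma(f_N)<c-h/2$. On $K$ we have $\sum\psi_i^2\geq1/(d+1)$, so
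\[
E_\sigma(f_N)\leq c+Lh-\frac{\eta t^2}{4(d+1)}<c
\]
for small $h$. The linear homotopy from $f$ to $f_N$ stays in $X$ and is stationary outside $O$. Hence $f_N\in\mathscr A$, which contradicts the definition of $c$.
\end{proof}

\subsection{Passage to the limit}

We use the standard decomposition into bubbles and necks (compare \cite[Proposition III.1]{BR}), in the following form.

\begin{prop}\label{tree}
Let $\mu_k$ be measures on $S^2$ of bounded mass, and let $\eps>0$. Along a subsequence, there are M\"obius maps $f_k^1,\dots,f_k^m$ of $S^2$ and finite sets $Z^1,\dots,Z^m$ such that, for every small $\rho>0$ and all $k\geq k(\rho)$:
\begin{enumerate}
\item[(1)] the sets $U_k^j(\rho)=f_k^j(\{\mathrm{dist}(\cdot,Z^j)>\rho\})$ are pairwise disjoint and $\eps$-thin for $\mu_k$;
\item[(2)] up to finitely many points, the rest of $S^2$ is covered by a bounded number of annuli $\{2^Jr<|z|<2^{-J}R\}$, where $z$ is a stereographic coordinate, $r\geq0$, and $\{r<|z|<R\}$ is $\eps$-thin. Here $J=J(\rho)\to\infty$ as $\rho\to0$.
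\end{enumerate}
\end{prop}

\begin{proof}
Round discs have finite Vapnik--Chervonenkis dimension. By the $\eps$-net theorem \cite{HaW}, there are finite sets $Y_k$, of a fixed cardinality at least $3$, that meet every round disc of $\mu_k$-measure greater than $\eps$. Every open set disjoint from $Y_k$ is then $\eps$-thin. A subsequence of the marked spheres $(S^2,Y_k)$ converges to a stable nodal curve of genus zero \cite[Appendix D]{MDS}. Its components give the maps $f_k^j$, and their nodes and marked points give the sets $Z^j$. The annuli in (2) are the necks around the nodes and the punctured discs around the points of $Y_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take the sequence given by Proposition \ref{minmax}, and let $\mu_k$ be its energy measures. For large $k$, condition \eqref{crit} holds. Apply Proposition \ref{tree} with $\eps=\kappa_1^2/2$, so that $\kappa\leq\kappa_1$ for large $k$. We pass to subsequences freely. In Steps 1 to 3 we fix $j$ and omit it.

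\textbf{Step 1: Extraction of a bubble.} Let $\xi_k=r_k^{-1}(\Phi_k\circ f_k-y_k)$, where $r_k>0$ and $y_k\in\R^n$ are chosen so that $\xi_k$ vanishes and has conformal factor $1$ at a fixed point of $S^2\setminus Z$. Write $A_k$ for its second fundamental form.

By Theorem \ref{harnack} and \eqref{CZ}, the conformal factors $\lambda_k$ are locally bounded on $S^2\setminus Z$, and $\xi_k$ is bounded in $W^{2,2}_{\rm loc}$. Lemma \ref{disc} gives $\int_{B_s}|\Delta\xi_k|^2\leq Cs^{2\alpha}$ locally uniformly, so $\xi_k$ is bounded in $C^{1,\alpha}_{\rm loc}$ by the Morrey--Campanato estimate. Hence $\xi_k$ converges in $C^1_{\rm loc}$, and weakly in $W^{2,2}_{\rm loc}$, to a conformal immersion $\xi$ of $S^2\setminus Z$ with $\int|A|^2<\infty$.

By scaling,
\begin{equation}\label{scale}
\sigma_kr_k^{-2}\int|A_k|^4\leq\sigma_kG(\Phi_k)\longrightarrow0 .
\end{equation}
If $\sigma_kr_k^{-2}$ stays away from $0$, then $A_k\to0$ in $L^2_{\rm loc}$. Such a component carries no energy, and we discard it. We may therefore assume that $\sigma_kr_k^{-2}\to0$.

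\textbf{Step 2: The penalty is negligible.} Let $v_k$ be smooth fields on $S^2$ whose differentials are uniformly bounded and supported in a fixed compact subset of $S^2\setminus Z$. Assume that $\int|\nabla^2v_k|^4\leq C(1+\int|A_k|^4)$ in the metric of $\xi_k$. Put $w_k=r_k\,v_k\circ f_k^{-1}$. In the metric of $\Phi_k$, the differential $dw_k$ is bounded, and $\sigma_k\int|\nabla^2w_k|^4\to0$ by \eqref{scale}. Hence $\|w_k\|_{\Phi_k}\leq C\sigma_k^{-1/4}$. By \eqref{DG} and property (i),
\begin{equation}\label{negl}
DW(\xi_k)v_k\to0,\qquad D^2E_{\sigma_k}(\Phi_k)(w_k,w_k)=4D^2W(\xi_k)(v_k,v_k)+o(1).
\end{equation}
By \eqref{CZ}, this applies to a fixed field $v_k=v\in\V_0$. It also applies to $v_k=\zeta(\xi_k-\phi)$, where $\zeta\geq0$ is a cut-off in a coordinate disc of $S^2\setminus Z$ and $\phi$ is smooth.

\textbf{Step 3: Strong convergence.} Insert $v_k=\zeta(\xi_k-\phi)$ in \eqref{first} with $\sigma=0$. We have $\langle A_k,\partial^2\xi_k\rangle=|A_k|^2$, and both $A_k$ and $\partial\lambda_k$ are bounded in $L^2$ on $\mathrm{supp}\,\zeta$. So \eqref{negl} gives
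\[
\int\zeta|A_k|^2\leq\int\zeta\langle A_k,\partial^2\phi\rangle+C\|\xi_k-\phi\|_{C^1(\mathrm{supp}\,\zeta)}+o(1),
\]
with $C$ independent of $\phi$. Let $k\to\infty$, using that $A_k\rightharpoonup A$ in $L^2_{\rm loc}$. Then let $\phi\to\xi$ in $C^1\cap W^{2,2}$ on $\mathrm{supp}\,\zeta$. We obtain $\limsup\int\zeta|A_k|^2\leq\int\zeta|A|^2$.

Thus $A_k\to A$ in $L^2_{\rm loc}$. Since $\Delta\xi_k=2e^{2\lambda_k}H_k$, it follows that $\xi_k\to\xi$ in $W^{2,2}_{\rm loc}$. Consequently, for every $v\in\V_0$,
\begin{equation}\label{limit}
DW(\xi)v=0,\qquad D^2W(\xi_k)(v,v)\longrightarrow D^2W(\xi)(v,v).
\end{equation}

A conformal immersion of class $C^1\cap W^{2,2}_{\rm loc}$ that is critical for $W$ under compactly supported variations is smooth \cite{R08,R14}. So $\xi$ is smooth. By Theorem \ref{harnack}, its conformal factor has uniformly bounded oscillation on the dyadic annuli around a point of $Z$. If $a_l$ are their areas, any path crossing the $l$-th annulus has length at least $\sqrt{a_l}/C$. Either $\sum a_l<\infty$, or $\sum\sqrt{a_l}=\infty$ and the metric is complete. Hence $\xi$ is a branched sphere, and it is a true Willmore sphere by \eqref{limit}.

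\textbf{Step 4: The energy identity.} Let $\xi^j$ be the bubbles that were not discarded. By Lemma \ref{neck}, the Willmore energy of $\Phi_k$ outside $\bigcup_jU_k^j(\rho)$ is at most $C2^{-\nu J(\rho)}$. Letting $k\to\infty$ and then $\rho\to0$, we get
\[
\beta_0=\sum_jW(\xi^j).
\]
The compact bubbles are the $\Phi_i$ of the statement, and the others are the $\xi_j$. The inversion formula of Theorem \ref{ends} turns this identity into \eqref{identity}.

\textbf{Step 5: The index bound.} Suppose that $\sum_j\Ind(\xi^j)>d$. By Lemma \ref{dense} and \eqref{DW}, there are spaces $V^j$ of smooth fields, constant near each point of $Z^j$, such that $D^2W(\xi^j)$ is negative definite on $V^j$ and $\sum\dim V^j=d+1$. For $v=(v^j)\in\bigoplus V^j$, set
\[
w_k(v)=\sum_jr_k^j\,v^j\circ(f_k^j)^{-1}.
\]
This is a smooth field on $S^2$. For a fixed small $\rho$, the differential of the $j$-th term is supported in $U_k^j(\rho)$. These sets are disjoint, so the second derivative has no cross terms. By \eqref{negl} and \eqref{limit},
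\[
D^2E_{\sigma_k}(\Phi_k)\big(w_k(v),w_k(v)\big)\longrightarrow4\sum_jD^2W(\xi^j)(v^j,v^j),\qquad\sigma_k^3\|w_k(v)\|_{\Phi_k}^2\longrightarrow0 .
\]
Both limits are uniform on the unit sphere of the finite-dimensional space $\bigoplus V^j$, and the first limit is negative definite. So for large $k$ the fields $w_k(v)$ form a $(d+1)$-dimensional space that violates property (ii) of Proposition \ref{minmax}. This proves \eqref{bound}.
\end{proof}

\end{document}
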